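\documentclass[12pt]{amsart}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}

\title[A pointwise proof of the fractional HSM inequality]
{A pointwise proof of the fractional Hardy--Sobolev--Maz'ya inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 26D10; Secondary 46E35, 31C25}
\keywords{fractional Hardy--Sobolev--Maz'ya inequality, ground state
representation, pointwise estimate, ball, half-space}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Dyda's fractional
Hardy--Sobolev--Maz'ya inequality on balls. The remainder in the sharp
Hardy inequality is estimated at each point separately, by H\"older's
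inequality, and no Sobolev embedding is used. The argument extends to
arbitrary open sets.
\end{abstract}
\maketitle

\section{Main result and discussion}

Throughout, $n\geq 2$, $1<\alpha<2$ and $2^*=2n/(n-\alpha)$. With an open
set $D\subset\R^n$ we associate the quadratic form
\[
\E_D(u)=\frac12\int_D\!\int_D\frac{(u(x)-u(y))^2}{|x-y|^{n+\alpha}}\,dx\,dy.
\]
Bogdan and Dyda \cite{BD} for half-spaces, and Loss and Sloane \cite{LS} for
all convex $D\neq\R^n$, proved the Hardy inequality
\begin{equation}\label{Hardy}
\E_D(u)\geq\kappa_{n,\alpha}\int_D\frac{u^2(x)}{\dist(x,D^c)^{\alpha}}\,dx,
\quad u\in C_c(D),
\end{equation}
with the best constant
\[
\kappa_{n,\alpha}=
\pi^{\frac{n-1}{2}}\frac{\Gamma(\frac{1+\alpha}{2})}{\Gamma(\frac{n+\alpha}{2})}
\,\kappa_{1,\alpha},
\qquad
\kappa_{1,\alpha}=
\frac{\mathrm{B}\left(\frac{1+\alpha}{2},\frac{2-\alpha}{2}\right)-2^\alpha}
{\alpha2^\alpha},
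\]
where $\mathrm B$ stands for the beta function. Frank and Seiringer
\cite{FS2} asked whether, on a half-space, a multiple of $\|u\|_{2^*}^2$ can
be added to the right-hand side of \eqref{Hardy}. Sloane \cite{Sloane} and
Dyda \cite{Dyda} showed that it can. Dyda deduced this from the following
inequality on the balls $B_r=\{x\in\R^n:|x|<r\}$:
\begin{equation}\label{HSM}
\E_{B_r}(u)\geq 2^\alpha\kappa_{n,\alpha}
\int_{B_r}\frac{r^\alpha\,u^2(x)}{(r^2-|x|^2)^{\alpha}}\,dx
+c\,\|u\|_{2^*}^2,\quad u\in C_c(B_r),
\end{equation}
where $c=c(n,\alpha)>0$. Our aim is a simpler proof of \eqref{HSM}; see
Theorem~\ref{ballthm}.

The proof in \cite{Dyda}, like its later form in Dyda and Frank
\cite[Section~3]{DF}, expresses the Hardy remainder as a weighted energy.
It then decomposes the weight over a family of concentric balls, applies on
each ball the fractional Sobolev embedding without boundary conditions, and
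recombines the resulting norms. The other known approaches rest on
conformal rearrangements \cite{Sloane} or weighted estimates of Riesz
potentials \cite{DLV} for half-spaces, and on the Garsia--Rodemich--Rumsey
inequality together with a Gagliardo--Nirenberg argument for general domains
\cite[Section~4]{DF}.

We need no embedding theorem and no decomposition. The Hardy remainder is at
least $\int G(x)\,dx$ for an explicit function $G\geq0$. If
$\|u\|_{2^*}=1$, one application of H\"older's inequality gives
\begin{equation}\label{key}
G(x)\geq c_1\rho^{-\alpha}u^2(x)-c_2\rho^{-n}
\quad\text{for all $x$ and all $\rho>0$},
\end{equation}
and a choice of $\rho$ turns this into $G(x)\geq c|u(x)|^{2^*}$.

Averaging over a ball whose radius depends on $|u(x)|$ is the idea of a proof
of the fractional Sobolev inequality on $\R^n$ attributed to Brezis; see
\cite[Theorem~2.2.1]{BV}. Our observation is that it applies directly to the
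Hardy remainder, despite the degenerate weight, once the averaging ball is
moved away from the boundary. The remainder itself is not new. We use the
ground state representation \cite{BD,FS1}, integration along lines as in
\cite{LS,Dyda}, and the ground state chosen in \cite{Dyda}. We derive what we
need of these from scratch, by a shorter computation.

The note ends with Theorem~\ref{general}, which is not needed for
\eqref{HSM}. It shows that the same argument yields the quadratic case of
\cite[Theorem~1.1]{DF} for all open sets, with a larger Hardy weight.

\section{Proofs}

We write $B=B_1$, $S=\partial B$ and $p=\frac{\alpha-1}{2}\in(0,\frac12)$.
The constants $c,c_0,c_1,\dots$ are positive and depend only on $n$ and
$\alpha$. Integrating $|x_n|^\alpha \exp(-|x|^2)$ over $\R^n$ in Cartesian and
in polar coordinates shows that
\begin{equation}\label{sphere}
\kappa_{n,\alpha}=\frac{\kappa_{1,\alpha}}{2}\int_S|e\cdot h|^\alpha\,dh,
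\quad e\in S.
\end{equation}
For $a,b>0$ let
\[
R(a,b)=\frac{(a+b)^\alpha-a^\alpha-b^\alpha}{\alpha}.
\]
Since $\alpha>1$, this function is positive and increasing in each variable.

The following formula is equivalent to one in \cite[Lemma~2.1]{DydaRem}.
The use of inversion in this setting goes back to \cite{LS}.

\begin{lem}\label{line}
Locally uniformly in $a,b>0$,
\[
\lim_{\varepsilon\to0^+}
\left(\int_{-1/a}^{-\varepsilon}+\int_{\varepsilon}^{1/b}\right)
\frac{1-(1+at)^p(1-bt)^p}{|t|^{1+\alpha}}\,dt
=\kappa_{1,\alpha}(a+b)^\alpha+R(a,b).
\]
\end{lem}

\begin{proof}
Put $m=\frac{a+b}{2}$, $\beta=\frac{a-b}{2}$ and $T=1/\varepsilon$. For
$z=1/t+\beta$ we have $(1+at)(1-bt)=t^2(z^2-m^2)$, so the integral over
$(\varepsilon,1/b)$ equals
\[
\frac{T^\alpha-b^\alpha}{\alpha}-\int_m^{T+\beta}(z^2-m^2)^p\,dz.
\]
The other integral is obtained by exchanging $a$ and $b$, which changes the
sign of $\beta$. Integration by parts and the substitution $s=m^2/z^2$ give,
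as $Z\to\infty$,
\begin{align*}
\alpha\int_m^Z(z^2-m^2)^p\,dz
&=Z^\alpha\Big(1-\frac{m^2}{Z^2}\Big)^p
-pm^\alpha\int_{m^2/Z^2}^1 s^{-\alpha/2}(1-s)^{p-1}\,ds\\
&=Z^\alpha-p\,\mathrm{B}(p,1-\tfrac\alpha2)\,m^\alpha+O(Z^{\alpha-2}).
\end{align*}
Also $2T^\alpha-(T+\beta)^\alpha-(T-\beta)^\alpha=O(T^{\alpha-2})$, and both
error terms are locally uniform in $a,b$. Hence the limit is
$\alpha^{-1}\big(2p\,\mathrm{B}(p,1-\frac\alpha2)\,m^\alpha-a^\alpha-b^\alpha\big)$.
Finally,
$2p\,\mathrm{B}(p,1-\frac\alpha2)=\mathrm{B}(p+1,1-\frac\alpha2)
=2^\alpha(\alpha\kappa_{1,\alpha}+1)$.
\end{proof}

For $u\in C_c(B)$ and $x,y\in B$ let
\[
\phi=\phi(x,y)=\left(\frac{1-|y|^2}{1-|x|^2}\right)^p,
\qquad
Q(x,y)=\big(\phi^{1/2}u(x)-\phi^{-1/2}u(y)\big)^2.
\]
Since $\phi(y,x)=1/\phi(x,y)$, expanding the squares gives
\begin{equation}\label{identity}
(u(x)-u(y))^2=(1-\phi(x,y))u^2(x)+(1-\phi(y,x))u^2(y)+Q(x,y).
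\end{equation}
Moreover, by the inequality $(\xi-\eta)^2\geq\frac12\xi^2-\eta^2$,
\begin{equation}\label{Qlower}
Q(x,y)\geq\tfrac14u^2(x)-2u^2(y)\quad\text{whenever }\phi(x,y)\geq\tfrac12.
\end{equation}

\begin{cor}\label{remainder}
Let $c_0=\frac12|S|\,R(\frac12,\frac12)$. For $u\in C_c(B)$ we have
\[
\E_B(u)\geq2^\alpha\kappa_{n,\alpha}\int_B\frac{u^2(x)}{(1-|x|^2)^\alpha}\,dx
+\int_B G(x)\,dx,
\]
where
\[
G(x)=c_0u^2(x)+\frac12\int_B\frac{Q(x,y)}{|x-y|^{n+\alpha}}\,dy.
\]
\end{cor}

\begin{proof}
Let $x=|x|e\in B$ with $e\in S$, and let $h\in S$. Write
$\{t:x+th\in B\}=(-1/a,1/b)$. Then $a,b\geq\frac12$ and
\[
1-|x+th|^2=(1-|x|^2)(1+at)(1-bt),
\]
so $\phi(x,x+th)=(1+at)^p(1-bt)^p$. Comparing the discriminants of the two
quadratic polynomials in $t$, we get
\[
(1-|x|^2)(a+b)=2\sqrt{|x|^2(e\cdot h)^2+1-|x|^2}\geq2|e\cdot h|.
\]
By polar coordinates centred at $x$, Lemma~\ref{line} and \eqref{sphere},
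\begin{align*}
V(x)&:=\lim_{\varepsilon\to0^+}\int_{B\cap\{|y-x|>\varepsilon\}}
\frac{1-\phi(x,y)}{|x-y|^{n+\alpha}}\,dy\\
&=\frac12\int_S\big(\kappa_{1,\alpha}(a+b)^\alpha+R(a,b)\big)\,dh
\geq\frac{2^\alpha\kappa_{n,\alpha}}{(1-|x|^2)^\alpha}+c_0,
\end{align*}
and the convergence is uniform on $\supp u$.

Now integrate \eqref{identity} against $\frac12|x-y|^{-n-\alpha}$ over the
pairs $x,y\in B$ with $|x-y|>\varepsilon$, and let $\varepsilon\to0$. The first
two terms on the right are bounded. By symmetry their integrals are equal,
and the sum of these tends to $\int_B Vu^2$. Monotone convergence applies to
the term $Q$ and to the left-hand side.
\end{proof}

\begin{thm}[Dyda \cite{Dyda}]\label{ballthm}
Let $n\geq2$ and $1<\alpha<2$. There is $c=c(n,\alpha)>0$ such that
\eqref{HSM} holds for all $0<r<\infty$ and $u\in C_c(B_r)$.
\end{thm}

\begin{proof}
All terms of \eqref{HSM} scale alike under dilations and are quadratic in
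$u$, so we take $r=1$ and $\|u\|_{2^*}=1$. Fix $x\in B$. We first prove
\eqref{key}.

If $\rho>\frac12$, then \eqref{key} follows from $G(x)\geq c_0u^2(x)$. If
$\rho\leq\frac12$, consider the ball
\[
A=(1-\rho)x+\rho B\subset B.
\]
For $y\in A$ we have $|x-y|\leq2\rho$. By concavity
$1-|y|^2\geq(1-\rho)(1-|x|^2)$, so that $\phi(x,y)\geq\frac12$. H\"older's
inequality gives $\int_Au^2\leq|A|^{\alpha/n}$. Therefore, by $Q\geq0$ and
\eqref{Qlower},
\[
G(x)\geq\frac{1}{2(2\rho)^{n+\alpha}}\int_AQ(x,y)\,dy
\geq\frac{\frac14|A|\,u^2(x)-2|A|^{\alpha/n}}{2(2\rho)^{n+\alpha}}.
\]
Since $|A|=|B|\rho^n$, this proves \eqref{key}.

If $u(x)\neq0$, choose $\rho$ with $c_1\rho^{n-\alpha}u^2(x)=2c_2$. Then
\eqref{key} reads
\begin{equation}\label{pointwise}
G(x)\geq c_2\rho^{-n}=c\,|u(x)|^{2^*}.
\end{equation}
As $G\geq0$ everywhere, $\int_BG\geq c$, and Corollary~\ref{remainder} gives
\eqref{HSM}.
\end{proof}

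The half-space inequality follows as in \cite{Dyda}.

\begin{cor}
Let $\Pi=\{x\in\R^n:x_n>0\}$. For $u\in C_c(\Pi)$,
\[
\E_\Pi(u)\geq\kappa_{n,\alpha}\int_\Pi u^2(x)\,x_n^{-\alpha}\,dx
+c\,\|u\|_{2^*}^2.
\]
\end{cor}

\begin{proof}
The ball of radius $r$ centred at $z=(0,\dots,0,r)$ lies in $\Pi$, and it
contains $\supp u$ if $r$ is large. Apply Theorem~\ref{ballthm} to this ball
and note that $r^2-|x-z|^2\leq2rx_n$.
\end{proof}

We close with the extension to an arbitrary open set $D\subset\R^n$. For
$x\in D$ and $h\in S$, let $(-1/a,1/b)$ be the component of
$\{t:x+th\in D\}$ containing $0$, with the convention $1/0=\infty$. The
functions $a,b\geq0$ are upper semicontinuous in $(x,h)$, hence measurable.

\begin{thm}\label{general}
There is $c=c(n,\alpha)>0$ such that for all open $D\subset\R^n$ and
$u\in C_c(D)$,
\begin{equation}\label{HSMgeneral}
\E_D(u)\geq\frac{\kappa_{1,\alpha}}{2}\int_Du^2(x)\int_S(a+b)^\alpha\,dh\,dx
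+c\,\|u\|_{2^*}^2.
\end{equation}
\end{thm}

With $\max(a,b)$ in place of $a+b$, this is the quadratic case of
\cite[Theorem~1.1]{DF}. For convex $D\neq\R^n$ the weight in
\eqref{HSMgeneral} is that of \cite{LS}. It dominates the weight in
\eqref{Hardy} by \eqref{sphere}, because $a+b\geq|e\cdot h|/\dist(x,D^c)$ when
$e\in S$ points from $x$ to a nearest boundary point.

\begin{proof}
Extend $u$ by zero and assume that $\|u\|_{2^*}=1$. Intersecting $D$ with a
large ball can only decrease $\E_D(u)$ and increase $a$ and $b$, so we may
assume that $D$ is bounded. Then $a$ and $b$ stay in a compact subset of
$(0,\infty)$ for $x\in\supp u$.

In $\E_D(u)$ we keep only the pairs $x\neq y$ for which the segment $[x,y]$
lies in $D$. For such a pair write $y=x+th$, let $P=x-h/a$ and $P'=x+h/b$ be
the ends of the chord through $x$ and $y$, and put
\[
\phi(x,y)=\left(\frac{|y-P|\,|y-P'|}{|x-P|\,|x-P'|}\right)^p=(1+at)^p(1-bt)^p.
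\]
Again $\phi(y,x)=1/\phi(x,y)$, so \eqref{identity} and \eqref{Qlower} hold
with $Q$ defined from this $\phi$. We integrate \eqref{identity} and use
Lemma~\ref{line} as in Corollary~\ref{remainder}. This gives
\eqref{HSMgeneral} with $\int_DG$ in place of the last term, where
$G(x)=\frac12\int_Sg(x,h)\,dh$ and
\[
g(x,h)=R(a,b)u^2(x)+\frac12\int_{-1/a}^{1/b}\frac{Q(x,x+th)}{|t|^{1+\alpha}}\,dt.
\]
Let $c_3=\min\{R(\frac12,\frac12),\frac1{8n}\}$. We claim that for all $\rho>0$,
\[
g(x,h)\geq c_3\rho^{-\alpha}u^2(x)
-\rho^{-n-\alpha}\int_{-\rho}^{\rho}u^2(x+th)\,|t|^{n-1}\,dt.
\]
If $a,b\geq\frac1{2\rho}$, this holds because
$R(a,b)\geq R(\frac12,\frac12)\rho^{-\alpha}$. Otherwise, replacing $h$ by $-h$
if necessary, we have $b<\frac1{2\rho}$. Then for $0<t<\rho$ we have
$\phi(x,x+th)\geq\frac12$ and $t^{-1-\alpha}\geq\rho^{-n-\alpha}t^{n-1}$, so the
claim follows from $Q\geq0$ and \eqref{Qlower}.

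Integrating the claim in $h$ and using
$\int_{x+\rho B}u^2\leq|B|^{\alpha/n}\rho^\alpha$, we obtain \eqref{key}, with
new constants. As before, this gives \eqref{pointwise} and $\int_DG\geq c$.
\end{proof}

\end{document}
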